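\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf
Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of
#1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Necessary and sufficient conditions for mixing
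in operator renewal theory with infinite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Melbourne and Terhesiu found the asymptotics of operator renewal sequences
in infinite measure when the return time has regularly varying tails of index
$\beta\in(\frac12,1]$. Gou\"ezel reached $\beta\in(0,\frac12]$ by adding
a pointwise bound on the return probabilities.

We keep the functional-analytic hypotheses of Melbourne and Terhesiu and drop
all assumptions on the tails. We prove that the operator renewal sequence
has regularly varying asymptotics if and only if the scalar renewal sequence
with the same return probabilities does. In particular, for
$\beta\in(0,\frac12]$ the condition of Caravenna and Doney is necessary and
sufficient for the operator renewal theorem, and Nagaev's theorem for $\beta=0$
holds for operators.

We also characterise mixing with normalisations that are not regularly varying.
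As a consequence, the normalised iterates of the transfer operator converge for
every topologically mixing AFN map with infinite invariant measure,
however it behaves at its indifferent fixed points.
\end{abstract}

\paragraph{AMS Classification codes:}
37A40, 37A25, 37A50, 60K05

\section{Introduction}
\label{sec-intro}

For a map that preserves an infinite measure, mixing is expressed by
asking that the iterates $L^n$ of the transfer operator converge after
division by a suitable sequence of constants. The first results of this
type for intermittent maps are due to Thaler~\cite{Thaler00}. A general
theory was given by Melbourne \& Terhesiu~\cite{MT12}, who adapted the operator
renewal sequences of Sarig~\cite{Sarig02} and Gou\"ezel~\cite{Gouezel04} to
infinite measure. Their theory requires the tail of a return time to be
regularly varying and not too heavy. Here we determine exactly when its conclusion
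holds, and we remove the need for regular variation.

\vspace{-2ex}
\paragraph{Renewal sequences}
Suppose that $f:X\to X$ is conservative and preserves an infinite measure $\mu$.
Take a set $Y$ with $\mu(Y)=1$ and first return time $\varphi$, and put
\[
T_nv=1_YL^n(1_Yv),\qquad R_nv=1_YL^n(1_{\{\varphi=n\}}v),\qquad
Pv=\int_Yv\,d\mu.
\]
Let $p_n=\mu(\varphi=n)$. The associated scalar renewal sequence is
given by $u_0=1$ and $u_n=\sum_{j=1}^np_ju_{n-j}$. It would equal
$\mu(Y\cap f^{-n}Y)$ if successive return times were independent.

Suppose for the moment that $\mu(\varphi>n)=\ell(n)n^{-\beta}$ with $\ell$
slowly varying. Under two hypotheses on the operators $R_n$, recalled
below as (H1) and (H2), the main theorem of~\cite{MT12} states that
\begin{align} \label{eq-SRT}
\lim_{n\to\infty}\ell(n)n^{1-\beta}T_n=d_\beta P,
\qquad d_\beta=\tfrac1\pi\sin\beta\pi,
\end{align}
for $\beta\in(\frac12,1)$, with a modified statement for $\beta=1$.
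The scalar versions are due to Garsia \& Lamperti~\cite{GL62} and
Erickson~\cite{Erickson70}. For $\beta\le\frac12$,~\eqref{eq-SRT} can fail.
Gou\"ezel~\cite{Gouezel11}, extending work of Doney~\cite{Doney97},
proved it for all $\beta\in(0,1)$ when $p_n=O(\ell(n)n^{-1-\beta})$.
Stronger tail assumptions lead to higher order expansions; see
Terhesiu~\cite{Terhesiu16}.

The scalar theory has since moved further. Caravenna \& Doney~\cite{CD19} found a
necessary and sufficient condition for $\beta\in(0,\frac12]$.
Nagaev~\cite{Nagaev12} and Alexander \& Berger~\cite{AB16} treated $\beta=0$, and
Kevei \& Terhesiu~\cite{KT22} treated semistable laws. The local large deviation
bound of~\cite{CD19} has a dynamical version~\cite{MT22}, but we are not
aware of an operator version of their renewal theorem.

We prove a general principle for passing from scalars to operators
(Theorem~\ref{thm-transfer}). Under (H1) and (H2) alone,
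\[
T_n\sim c_nP\quad\text{if and only if}\quad u_n\sim c_n,
\]
for every positive sequence such that $c_m/c_n\to1$ as $n\to\infty$ and $m/n\to1$.
This gives a necessary and sufficient condition for~\eqref{eq-SRT}
(Corollary~\ref{cor-CD}). Even when~\eqref{eq-SRT} fails there may be mixing
with a less regular normalisation, and we characterise this too
(Theorems~\ref{thm-ratio} and~\ref{thm-RV}).

\vspace{-2ex}
\paragraph{Maps with indifferent fixed points}
The principal examples in~\cite{MT12} are Zweim\"uller's AFN
maps~\cite{Zweimuller98,Zweimuller00}. These are interval maps, not necessarily Markov,
that expand except at finitely many indifferent fixed points
(see Subsection~\ref{sec-AFN}). We write $X'$ for the interval with these points removed.
The asymptotics of $\sum_{j\le n}L^j$ are known for all such
maps~\cite{Zweimuller00}. The results on $L^n$ in~\cite{MT12,Gouezel11}
require regularly varying tails of positive index. This requirement
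turns out to be unnecessary.

\begin{thm} \label{thm-AFN}
Let $f:X\to X$ be a topologically mixing AFN map whose absolutely continuous
invariant measure $\mu$ is infinite, with density $h$. Then there are constants
$c_n>0$ with $c_{n+1}\sim c_n$ such that
\[
\lim_{n\to\infty}c_n^{-1}L^nv=\int_Xv\,d\mu
\quad\text{uniformly on compact subsets of $X'$},
\]
for every $v:X\to\R$ such that $vh$ is Riemann integrable.
\end{thm}

\begin{rmk}
(i) Necessarily $c_n\sim\mu(A\cap f^{-n}A)/\mu(A)^2$ for every compact interval
$A\subset X'$. Theorem~\ref{thm-transfer} identifies $c_n$ whenever a scalar
renewal theorem with regularly varying normalisation is available.
See Example~\ref{ex-flat} for a map with $\beta=0$.

\vspace{1ex}
\noindent(ii) Aaronson~\cite{Aaronson26} calls this type of convergence
{\em dual mixing}. He has recently proved it by complex-analytic methods
for a different class of maps, the exact real restrictions of parabolic inner functions.

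\vspace{1ex}
\noindent(iii) All our results concern first order asymptotics. We do not
obtain rates of mixing.
\end{rmk}

Section~\ref{sec-ORT} contains the hypotheses and the general theorems.
In Section~\ref{sec-factor} we factorise the generating function of $T_n$.
The general theorems are proved in Sections~\ref{sec-mean} to~\ref{sec-RV}.
In Section~\ref{sec-examples} we prove Theorem~\ref{thm-AFN} and
give examples that show the limits of the comparison between $T_n$ and $u_n$.

\vspace{-2ex}
\paragraph{Notation}
We write $a_n\ll b_n$ for $a_n=O(b_n)$, and $a_n\asymp b_n$ if also $b_n\ll a_n$.
For operators, $A_n\sim c_nA$ means $\|A_n-c_nA\|=o(c_n)$. Sequences vanish at
negative indices, and $*$ is convolution. Inequalities between functions, their
suprema and infima, and uniform convergence are understood modulo null sets.
For a power series $A(z)=\sum A_nz^n$ with scalar or operator coefficients,
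we set $A_{>M}(z)=\sum_{n>M}A_nz^n$ and
$\|A\|_r=\sum\|A_n\|r^n$, $0<r\le1$. These norms are submultiplicative.

\section{General framework}
\label{sec-ORT}

Let $f$, $\mu$, $Y$, $\varphi$, $T_n$, $R_n$ and $P$ be as in the introduction,
with $\mu(Y)=1$ and $\int_Y\varphi\,d\mu=\infty$. Let $\D$ be the open unit disk
and $R(z)=\sum_{n\ge1}R_nz^n$. As in~\cite{MT12}, we work on a Banach
space $\cB\subset L^\infty(Y)$ which contains the constants, has
$|v|_\infty\le\|v\|$, and satisfies:
\begin{itemize}
\item[(H1)] Each $R_n$ is bounded on $\cB$, and $\|R_n\|\le C_0p_n$ for a constant $C_0$.
\item[(H2)] (i) $1$ is a simple isolated eigenvalue of $R(1)$.

(ii) $I-R(z)$ is invertible for $z\in\bar\D\setminus\{1\}$.
\end{itemize}
The spectral projection in (H2)(i) is $P$, and we put $Q=I-P$.
These hypotheses are in force throughout. Nothing further is assumed about
the distribution of $\varphi$ unless stated. Define
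\[
t_n=\mu(Y\cap f^{-n}Y),\quad U_n=\sum_{j=0}^nu_j,\quad
\bar p(x)=\mu(\varphi>x),\quad \Delta_n=\|T_n-u_nP\|.
\]
Then $PT_nP=t_nP$ and $PR_nP=p_nP$. Proposition~\ref{prop-lower}(b) shows
that $t_n>0$ for large $n$.

\subsection{Asymptotics of $T_n$}

A positive sequence $c_n$, $n\ge0$, is {\em regularly oscillating} if
$c_m/c_n\to1$ as $n\to\infty$ and $m/n\to1$. Every regularly varying sequence has
this property.

\begin{thm} \label{thm-transfer}
If $c_n$ is regularly oscillating, then the following are equivalent:
\[
\text{(a) } T_n\sim c_nP,\qquad \text{(b) } t_n\sim c_n,\qquad
\text{(c) } u_n\sim c_n.
\]
\end{thm}

\begin{cor} \label{cor-CD}
\begin{itemize}
\item[(a)] Let $\bar p(n)=\ell(n)n^{-\beta}$ with $\ell$ slowly varying and
$\beta\in(0,\frac12]$. Then~\eqref{eq-SRT} holds if and only if
\begin{align} \label{eq-CD}
\lim_{\delta\to0}\limsup_{n\to\infty}\ \ell(n)n^{1-\beta}
\sum_{1\le j\le\delta n}\frac{p_{n-j}}{\ell(j)^2j^{1-2\beta}}=0.
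\end{align}
\item[(b)] If $\beta=\frac12$ and $\ell(n)\ll\min_{1\le j\le n}\ell(j)$,
then~\eqref{eq-SRT} holds. This covers $\bar p(n)\sim cn^{-1/2}$.
\item[(c)] If $np_n$ is slowly varying, then $T_n\sim p_n\bar p(n)^{-2}P$.
\end{itemize}
\end{cor}

\begin{proof}
The distribution $p_n$ is aperiodic by Proposition~\ref{prop-scalar}(a).
With $u_n$ and $1$ in place of $T_n$ and $P$, parts (a) and (b)
are~\cite[Theorems~1.4 and~1.5]{CD19}, and part (c) is the theorem
of~\cite{Nagaev12} (see also~\cite{AB16}). The normalising sequences are
regularly varying, so Theorem~\ref{thm-transfer} applies.
\end{proof}

We say that $T_n$ is {\em mixing} if $T_n\sim c_nP$ for some positive sequence
with $c_{n+1}\sim c_n$. (The last condition is forced if $L^n1_Y$ and $L^n(L1_Y)$
are to have the same asymptotics.) In that case $c_n\sim t_n$.

\begin{thm} \label{thm-ratio}
The following are equivalent:
\begin{itemize}
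\item[(a)] $T_n$ is mixing.
\item[(b)] $t_{n+1}\sim t_n$.
\item[(c)] $\lim_{M\to\infty}\limsup_{n\to\infty}t_n^{-1}\sum_{j>M}p_jt_{n-j}=0$.
\end{itemize}
They hold if there is a constant $C$ such that
\begin{align} \label{eq-mono}
\text{for each $i\ge1$,}\quad p_{n+i}\le Cp_n\quad\text{for all sufficiently large $n$.}
\end{align}
\end{thm}

Condition~\eqref{eq-mono} is satisfied if $p_{n+1}\sim p_n$, or if $p_n$ is
comparable to a decreasing sequence. For regularly varying tails of index
$\beta\in(0,1)$, mixing can be decided from the distribution of $\varphi$ alone.

\begin{thm} \label{thm-RV}
Let $\bar p(n)=\ell(n)n^{-\beta}$ with $\ell$ slowly varying and $\beta\in(0,1)$.
Then $\|T_n\|\ll u_n$. Moreover, $T_n$ is mixing if and only if $p_n=o(u_n)$,
and then $T_n\sim u_nP$.
\end{thm}

Underlying these results is a comparison on average, which always holds.

\begin{thm} \label{thm-mean}
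As $n\to\infty$, $\ \sum_{j\le n}\|T_j-u_jP\|=o(U_n)$ and
$\sum_{j\le n}|u_{j+1}-u_j|=o(U_n)$.
\end{thm}

\begin{rmk}
(i) In Theorem~\ref{thm-transfer}, regular oscillation cannot be weakened to
$c_{n+1}\sim c_n$. Also, Theorem~\ref{thm-RV} is false for $\beta=0$.
Both facts are shown in Example~\ref{ex-counter}.

\vspace{1ex}
\noindent(ii) For Markov chains, the equivalence of (a) and (b) in
Theorem~\ref{thm-ratio} is due to Orey~\cite{Orey61}. Conditions of the type (c)
and~\eqref{eq-mono} for scalar sequences go back to Garsia, Orey \&
Rodemich~\cite{GOR62}.

\vspace{1ex}
\noindent(iii) The averaging in Theorem~\ref{thm-mean} is that of
Aaronson's rational weak mixing~\cite{Aaronson13}. There, Gibbs-Markov towers
are treated by means of local limit theorems.
\end{rmk}

\subsection{Preliminaries}

Let $T(z)$, $t(z)$, $u(z)$, $p(z)$ be the generating functions of the
corresponding sequences. On $\D$ we have the renewal equations $T=(I-R)^{-1}$ and
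$u=(1-p)^{-1}$. By (H2)(ii), $T$ and $t$ extend continuously to
$\bar\D\setminus\{1\}$. Since $T'=TR'T$,
\begin{align} \label{eq-diff}
nT_n=\sum_{a+j+b=n}j\,T_bR_jT_a.
\end{align}
Let $0\le D<n$. Splitting $Y$ according to the last visit $a\le D$ to $Y$ and the
next visit $a+j$, we obtain
\begin{align} \label{eq-pass}
\sum_{a\le D<a+j}\int_YR_jT_a1\,d\mu=1,\qquad
\sum_{a\le D<a+j}\int_YT_{n-a-j}R_jT_a1\,d\mu=t_n.
\end{align}
Identities~\eqref{eq-diff} and~\eqref{eq-pass} remain true when $T_n$, $R_n$, $t_n$ are
replaced by $u_nP$, $p_nP$, $u_n$. The operators $T_n$ and $R_n$ are
positive, $T_n1\le1$, and $T_{m+n}v\ge T_mT_nv$ for $v\ge0$.

\begin{prop} \label{prop-scalar}
\begin{itemize}
\item[(a)] $\gcd\{n:p_n>0\}=1$, $u_n\le1$, and $U_n\to\infty$.
\item[(b)] $U_{m+n}\le U_m+U_n$ and $u(e^{-1/n})\ll U_n$.
\item[(c)] $\sum_{j\le n}jp_j+n\bar p(n)\ll n/U_n$.
\end{itemize}
\end{prop}

\begin{proof}
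If the greatest common divisor is $d$, then $R(e^{2\pi i/d})=R(1)$, so $d=1$ by (H2).
The $u_n$ are probabilities, and $u(r)\to\infty$ as $r\to1$.
Conditioning on the first renewal in a block of $n+1$ consecutive integers shows that
the sum of $u_j$ over the block is at most $U_n$. This gives (b).
Summing the identity $\sum_{i=0}^mu_i\bar p(m-i)=1$ over $m\le2n$ gives
$U_n\sum_{j<n}\bar p(j)\le2n+1$, which is (c).
\end{proof}

\subsection{Strategy of the proofs}

The argument of~\cite{MT12} expands the leading eigenvalue of $R(z)$ at $z=1$.
No such expansion is available here. Instead we show that $1/u(z)$ and
$(2-p(z))/(1+t(z))$ differ by a term that is quadratic in $R(z)-R(1)$.
When the number of returns is made Poisson, this term becomes a polynomial of
degree two in independent Poisson variables. A variance computation
then leads to Theorem~\ref{thm-mean}.

It remains to pass from averages to individual terms. For
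Theorem~\ref{thm-ratio} we use positivity and a maximum principle of the kind
introduced by Erd\H{o}s, Feller \& Pollard~\cite{EFP49}. For
Theorems~\ref{thm-transfer} and~\ref{thm-RV} we use~\eqref{eq-diff}.
Differentiating the renewal equation is a familiar
device; see for example~\cite{CNW73,Gouezel04}.

\section{Factorisation of $T(z)$}
\label{sec-factor}

The operator $G$ below is an analogue of the fundamental matrix of a
Markov chain~\cite{KS60}.

\begin{lemma} \label{lem-G}
The inverse $G(z)=(I+P-R(z))^{-1}$ exists for all $z\in\bar\D$, and
$G(1)P=PG(1)=P$. On $\bar\D\setminus\{1\}$,
\begin{align} \label{eq-factor}
TP=(1+t)GP,\qquad T=G+(1+t)\,GPG.
\end{align}
\end{lemma}

\begin{proof}
The statements at $z=1$ follow from (H2)(i).
For $z\in\D$, let $\chi=\sum_{n\ge0}z^n1_Y\circ f^n\in L^2(X)$. Then
$t(z)=\langle\chi,1_Y\rangle=\langle\chi,\chi-z\,\chi\circ f\rangle$, so
$\Re t(z)\ge0$. By continuity, $t\ne-1$ on $\bar\D\setminus\{1\}$.
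On this set, $I+P-R=(I-R)(I+TP)$, and $TP$ has rank one and trace $t$. Hence
both factors are invertible.

From $G^{-1}=T^{-1}+P$ we get $T=G+GPT=G+TPG$. Multiplying the first
equality by $P$ on the right gives the formula for $TP$. Substituting it in the second gives
the formula for $T$.
\end{proof}

We need a weighted Wiener lemma for $G$. Given $w_n>0$, $n\ge0$, define
the submultiplicative norm
\[
[A]_w=\sup_{n\ge0}\,w_n^{-1}\sum_{j\le n}\|A_j\|w_{n-j}.
\]
We call $w$ a {\em weight} if $[z^k]_w=\sup_nw_n/w_{n+k}$ is finite for all $k$ and
$\limsup_k[z^k]_w^{1/k}\le1$. A series $A$ is {\em $w$-tight} if
$[A_{>M}]_w\to0$ as $M\to\infty$. The $w$-tight series are the limits of polynomials,
so they form a Banach algebra. It contains $(1-z/\rho)^{-1}$ for every $\rho>1$.

\begin{lemma} \label{lem-Wiener}
If $w$ is a weight and $p$ is $w$-tight, then $G$ is $w$-tight.
In particular, $\|G\|_1<\infty$.
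\end{lemma}

\begin{proof}
We adapt Newman's proof~\cite{Newman75} of Wiener's lemma.
Let $K=2\sup_{\bar\D}\|G(z)\|$. Choose $M$ so large that
$KC_0[p_{>M}]_w<1$, $KC_0\bar p(M)<1$, and the polynomial $I+P-R+R_{>M}$ has
an inverse $H(z)$ of norm less than $K$ on $\bar\D$.
The last property persists on a disk $|z|\le\rho$ with $\rho>1$. On $\bar\D$,
\[
G=\sum_{m\ge0}(HR_{>M})^mH
=\sum_{m\ge0}\ \sum_{j_1,\dots,j_m>M}z^{j_1+\dots+j_m}HR_{j_1}H\cdots R_{j_m}H.
\]
By Cauchy's estimate, the $n$th coefficient of $HR_{j_1}H\cdots R_{j_m}H$ has norm at most
$K^{m+1}C_0^mp_{j_1}\cdots p_{j_m}\rho^{-n}$. So $\|G_n\|$ is bounded by the $n$th
coefficient of
\[
K(1-z/\rho)^{-1}\sum_{m\ge0}(KC_0\,p_{>M})^m,
\]
and this series is $w$-tight. For the last statement take $w\equiv1$.
\end{proof}

Let $E(z)=R(z)-R(1)=\sum_jR_j(z^j-1)$, and define the scalar function $g$ by
$gP=PEQGEP$. By (H1),
\begin{align} \label{eq-g}
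g(z)=\sum_{i,j\ge1}\sum_{k\ge0}g_{ijk}(z^i-1)(z^j-1)z^k,\qquad
|g_{ijk}|\ll p_ip_j\|G_k\|.
\end{align}
In particular, $\|g\|_1<\infty$ and $g(1)=0$.

\begin{lemma} \label{lem-g}
On $\bar\D\setminus\{1\}$ we have $(1-p-g)(1+t)=2-p$, and hence $1-p-g\ne0$.
\end{lemma}

\begin{proof}
Since $G^{-1}P=P-EP$, we have $GP=P+GEP$. So $QGP=QGEP$, and
$TP=tP+(1+t)QGEP$ by~\eqref{eq-factor}. Apply $P(I-R)$ to both sides, using
$P(I-R)P=(1-p)P$ and $P(I-R)Q=-PEQ$. The result is $1=(1-p)t-(1+t)g$, which is the required
identity.
\end{proof}

\section{Convergence on average}
\label{sec-mean}

This section contains the proof of Theorem~\ref{thm-mean}. For $s\ge0$, let
$\pi_s(z)=e^{-s(1-p(z))}$. This series has nonnegative coefficients,
$\|\pi_s\|_1=1$, and for $r<1$ and $m\ge0$,
\begin{align} \label{eq-pi}
\pi_s\pi_{s'}=\pi_{s+s'},\qquad \|\pi_s\|_r=e^{-s/u(r)},\qquad
u^{m+1}=\int_0^\infty\frac{s^m}{m!}\,\pi_s\,ds.
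\end{align}

\begin{lemma} \label{lem-Poisson}
As $s\to\infty$, $\ \|(z-1)\pi_s\|_1=o(s^{-1/2})$ and $\|g\pi_s\|_1=o(s^{-1})$.
\end{lemma}

\begin{proof}
Let $N_i$, $i\ge1$, be independent Poisson variables with means $sp_i$, and
let $S=\sum_iiN_i$. Then $\E z^S=\pi_s$, and $\|\E(\Phi z^S)\|_1\le(\E|\Phi|^2)^{1/2}$
for every square integrable random variable $\Phi$. Consider the Charlier polynomials
$\Phi_i=N_i-sp_i$ and $\Phi_{ij}=\Phi_i\Phi_j-\delta_{ij}N_i$. Direct calculation gives
\[
\E(\Phi_iz^S)=sp_i(z^i-1)\pi_s,\qquad
\E(\Phi_{ij}z^S)=s^2p_ip_j(z^i-1)(z^j-1)\pi_s.
\]
The $\Phi_i$ are orthogonal with $\E\Phi_i^2=sp_i$. The $\Phi_{ij}$, $i\le j$, are
orthogonal with $\E\Phi_{ij}^2=(1+\delta_{ij})s^2p_ip_j$. Hence
\begin{align}
\label{eq-chaos1}
\Big\|\sum_ia_ip_i(z^i-1)\pi_s\Big\|_1&\le s^{-1/2}\Big(\sum_i|a_i|^2p_i\Big)^{1/2},\\
\label{eq-chaos2}
\Big\|\sum_{i,j}a_{ij}p_ip_j(z^i-1)(z^j-1)\pi_s\Big\|_1&\le
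s^{-1}\Big(2\sum_{i,j}|a_{ij}|^2p_ip_j\Big)^{1/2},
\end{align}
first for finitely supported coefficients and then for bounded ones.

By Proposition~\ref{prop-scalar}(a), $z-1$ is a combination, with polynomial
coefficients, of finitely many $z^i-1$ with $p_i>0$. So~\eqref{eq-chaos1} gives
$\|(z-1)\pi_s\|_1\ll s^{-1/2}$, and therefore
$\|(z-1)^2\pi_s\|_1\le\|(z-1)\pi_{s/2}\|_1^2\ll s^{-1}$.
The polynomials $\sum_{i\le M}p_i(z^i-1)$ and $(z-1)\sum_{i\le M}ip_i$ differ by a multiple of
$(z-1)^2$. Using~\eqref{eq-chaos1} again,
\[
\limsup_{s\to\infty}s^{1/2}\|(z-1)\pi_s\|_1\le\Big(\sum_{i\le M}ip_i\Big)^{-1}.
\]
Since $\varphi$ is not integrable, the first estimate follows.

It also follows that $\|(z-1)^2\pi_s\|_1=o(s^{-1})$. Thus the terms in~\eqref{eq-g}
with $i,j\le M$ contribute $o(s^{-1})$ to $\|g\pi_s\|_1$. Applying~\eqref{eq-chaos2}
for each $k$, the other terms contribute $O(s^{-1}\|G\|_1\,\bar p(M)^{1/2})$ uniformly in $M$.
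Now let $M\to\infty$.
\end{proof}

\begin{cor} \label{cor-shift}
If $\|A\|_1<\infty$, then $\|u\,(A-A(1))\|_r=o(u(r))$ as $r\to1$.
\end{cor}

\begin{proof}
By~\eqref{eq-pi} and Lemma~\ref{lem-Poisson},
\[
\|(z-1)u\|_r\le\int_0^\infty\|(z-1)\pi_{s/2}\|_1\,e^{-s/(2u(r))}\,ds=o(u(r)).
\]
So $\|(z^k-1)u\|_r/u(r)\to0$ for each $k$. This ratio is at most $2$, and
dominated convergence applies to $A-A(1)=\sum A_k(z^k-1)$.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-mean}}
Let $\epsilon(s)=\sup_{s'\ge s}s'\|g\pi_{s'}\|_1$, which decreases to $0$. For $m\ge1$,
\begin{align} \label{eq-gm}
\|g^m\pi_s\|_1\le\|g\pi_{s/m}\|_1^m\le m!\,\{e\,\epsilon(s/m)/s\}^m,
\end{align}
since $m^m\le e^mm!$. Fix $a>0$ with $e\,\epsilon(a/2)\le\frac14$.
The expansion of $(1-p-g)^{-1}$ in powers of $g$ need not converge, so we first
replace $g$ by $g\pi_a$. Set
\[
W=\sum_{m\ge0}(g\pi_a)^mu^{m+1}.
\]
By~\eqref{eq-pi} and~\eqref{eq-gm},
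\begin{align*}
\sum_{m\ge1}\|(g\pi_a)^mu^{m+1}\|_r
&\le\sum_{m\ge1}\int_0^\infty\frac{s^m}{m!}\|g^m\pi_{am+s/2}\|_1\,e^{-s/(2u(r))}\,ds\\
&\le\int_0^\infty\sum_{m\ge1}\Big\{2e\,\epsilon\Big(a+\frac{s}{2m}\Big)\Big\}^me^{-s/(2u(r))}\,ds.
\end{align*}
The $m$th term of the last sum is at most $2^{-m}$ and tends to $0$ as $s\to\infty$. Hence $W$
converges on $\D$, where $(1-p-g\pi_a)W=1$, and
\begin{align} \label{eq-W}
\|W-u\|_r=o(u(r))\quad\text{as $r\to1$}.
\end{align}

Next let $B=g(1-\pi_a)W$. Since $(1-\pi_a)u=\int_0^a\pi_s\,ds$,
\[
B=\Big(\int_0^a\pi_s\,ds\Big)
\Big(g+\sum_{m\ge1}\int_0^\infty\frac{s^{m-1}}{(m-1)!}\,g^{m+1}\pi_{am+s}\,ds\Big).
\]
By~\eqref{eq-gm}, the $m$th integrand has $\|\;\|_1$-norm at most
$m(m+1)4^{-m-1}(am+s)^{-2}$. So the sum and integrals converge absolutely
in this norm. It follows that $\|B\|_1<\infty$, and that $B(1)=0$ because $g(1)=0$.

The identity $(1-B)(1-p-g\pi_a)=1-p-g$ holds on $\D$, and by continuity on $\bar\D$.
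By Lemma~\ref{lem-g}, $1-B$ has no zeros in $\bar\D$. By the classical Wiener lemma,
$\|(1-B)^{-1}\|_1<\infty$. Lemma~\ref{lem-g} also gives
$1+t=(2-p)(1-B)^{-1}W$.

Put $A=(2-p)(1-B)^{-1}GPG$. Then $\|A\|_1<\infty$, $A(1)=P$, and by~\eqref{eq-factor},
\[
T-uP=G+(W-u)A+u\,(A-A(1)).
\]
By~\eqref{eq-W} and Corollary~\ref{cor-shift}, both $\|T-uP\|_r$ and $\|(z-1)u\|_r$ are
$o(u(r))$. Take $r=e^{-1/n}$ and use Proposition~\ref{prop-scalar}(b).
\end{pfof}

\section{Ratio limits}
\label{sec-ratio}

This section contains the proof of Theorem~\ref{thm-ratio}. Say that $k\ge1$ is
{\em $\epsilon$-good} if $u_k>0$ and $\Delta_k\le\epsilon u_k$. For such $k$
and real $v\in\cB$,
\begin{align} \label{eq-good}
T_kv\ge u_k\Big(\int_Yv\,d\mu-\epsilon\|v\|\Big).
\end{align}
Let $\tau_n=\inf_YT_n1$.

\begin{prop} \label{prop-lower}
\begin{itemize}
\item[(a)] For every $\epsilon>0$ there are arbitrarily long blocks of consecutive
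$\epsilon$-good integers.
\item[(b)] $t_{n+k}\ge\tau_kt_n$ for all $n,k\ge0$. Also $\sum\tau_k=\infty$ and $\tau_k^{1/k}\to1$.
\item[(c)] There exist $k_1\ge1$ and $c>0$ such that
$\int_YT_{b+k_1}R_jT_a1\,d\mu\ge c\,t_bp_j\tau_a$ for all $a,b\ge0$, $j\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
(a) For fixed $N$, Theorem~\ref{thm-mean} gives
$\sum_{k=1}^n\sum_{i=0}^N(\Delta_{k+i}+|u_{k+i}-u_k|)=o(U_n)$. So there exists $k$ with $u_k>0$ for which
the inner sum is an arbitrarily small multiple of $u_k$.

\noindent(b) The inequality $T_{n+k}1\ge T_nT_k1$ gives $t_{n+k}\ge\tau_kt_n$ and
$\tau_{n+k}\ge\tau_k\tau_n$. Since $\tau_k\ge u_k-\Delta_k\|1\|$, we have $\sum\tau_k=\infty$.
By (a), $\tau_k>0$ for two consecutive values of $k$, and hence for all large $k$.
By Fekete's lemma, $\lim\tau_k^{1/k}$ exists. It equals $1$, since $\tau_k\le1$ and
$\sum\tau_k=\infty$.

\noindent(c) We have $R_jT_a1\ge\tau_aR_j1$. If $k_1$ is $\epsilon$-good with $\epsilon$
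small, then $T_{k_1}R_j1\ge\frac12u_{k_1}p_j$ for all $j$, by~\eqref{eq-good} and (H1).
Now apply $T_b$ and integrate.
\end{proof}

\begin{lemma} \label{lem-liminf}
If $t_{n+1}\sim t_n$, then
$\liminf_{n\to\infty}t_n^{-1}\int_YT_nv\,d\mu\ge\int_Yv\,d\mu$ for all $v\in\cB$ with $v\ge0$.
\end{lemma}

\begin{proof}
For $\lambda>0$, consider the formal power series
\[
S=\lambda\sum_{k\ge0}(1+\lambda)^{-k-1}R(z)^k,\qquad
\sigma=\lambda\sum_{k\ge0}(1+\lambda)^{-k-1}p(z)^k.
\]
The $S_j$ are positive operators, and the $\sigma_j$ form a probability distribution.
We have $S=\lambda T(I-S)=\lambda(I-S)T$ and $\sigma=\lambda u(1-\sigma)$. Therefore
\[
S-\sigma P=\lambda(I-S)(T-uP)(I-\sigma P).
\]
Let $x=\sum_{j\le N}\|S_j-\sigma_jP\|$. Summing coefficients up to $N$ in the last identity
and in $u=\lambda^{-1}\sigma+u\sigma$, we obtain
\[
x\ll(1+x)\,\lambda\sum_{j\le N}\Delta_j,\qquad
\sum_{j\le N}\sigma_j\ge1-(\lambda U_N)^{-1},
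\]
uniformly in $\lambda$ and $N$. By Theorem~\ref{thm-mean}, we can choose $\lambda=\lambda(N)$ with
$\lambda\sum_{j\le N}\Delta_j\to0$ and $\lambda U_N\to\infty$. Then $x\to0$ and
$\sum_{j\le N}\sigma_j\to1$. Since $T=\lambda^{-1}S+TS$,
\[
\int_YT_nv\,d\mu\ge\sum_{j\le N}\int_YT_{n-j}S_jv\,d\mu
\ge\sum_{j\le N}t_{n-j}\Big(\sigma_j\int_Yv\,d\mu-\|S_j-\sigma_jP\|\|v\|\Big).
\]
Divide by $t_n$, let $n\to\infty$, and then let $N\to\infty$.
\end{proof}

\begin{lemma} \label{lem-comparable}
Assume condition (c) of Theorem~\ref{thm-ratio}, and let
$w_n=\sum_{j\ge0}2^{-j}t_{n-j}$. Then $w$ is a weight, and $p$ and $G$ are $w$-tight.
For large $n$,
\[
w_n\asymp t_n\asymp t_{n+1}\asymp\|T_n\|\asymp\tau_n.
\]
\end{lemma}

\begin{proof}
We have $w_0=1$ and $w_{n+k}\ge\max\{2^{-k},\tau_k\}w_n$, so $w$ is a weight by
Proposition~\ref{prop-lower}(b). The sum in condition (c) vanishes for $n\le M$. So for each
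$\epsilon>0$ and all large $M$, the inequality $(p_{>M}*t)_n\le\epsilon t_n$ holds for every $n\ge0$.
Convolving with $2^{-j}$ shows that $p$ is $w$-tight. By Lemma~\ref{lem-Wiener},
so are $G$ and $GPG$. Since $t_n\le w_n$, it follows from~\eqref{eq-factor} that $\|T_n\|\ll w_n$.

For $n\ge1$ we have $T_n=\sum_{j\ge1}R_jT_{n-j}$, so $t_n\ll\sum_{j\ge1}p_jw_{n-j}$.
By tightness, $t_n\le\frac12w_n+O(w_{n-1})$. But $w_n=t_n+\frac12w_{n-1}$, so
$w_n\asymp w_{n-1}$. Choose $k_0$ with $\tau_k\ge(\frac34)^k$ for $k\ge k_0$. For $n\ge k_0$,
\[
w_n\ll w_{n-k_0}\le t_n\sum_{j\ge0}2^{-j}\tau_{k_0+j}^{-1}\ll t_n.
\]
Finally, fix an $\epsilon$-good $k$ with $\epsilon$ small. By~\eqref{eq-good},
$T_{n+k}1\ge T_kT_n1\ge\frac12u_kt_n$ for large $n$. Hence $\tau_n\gg t_n$.
The inequalities $\tau_n\le t_n\ll\|T_n\|$ are clear.
\end{proof}

\begin{lemma} \label{lem-max}
Condition (c) of Theorem~\ref{thm-ratio} implies that $t_{n+1}\sim t_n$.
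\end{lemma}

\begin{proof}
Let
\[
\rho_+=\limsup_{n\to\infty}\sup_Y\frac{T_{n+1}1}{T_n1},\qquad
\rho_-=\liminf_{n\to\infty}\inf_Y\frac{T_{n+1}1}{T_n1}.
\]
By Lemma~\ref{lem-comparable}, $0<\rho_-\le\rho_+<\infty$. It suffices to show that
$\rho_-\ge1$ and $\rho_+\le1$. Fix a sign, and put $\rho=\rho_\pm$ and
$\psi_n=\pm(\rho\,T_n1-T_{n+1}1)$. Then $\|\psi_n\|\le C_1t_n$ for large $n$, and
$\psi_n\ge-o(t_n)$. Along some subsequence $\mathcal N$ we have $\inf_Y\psi_n=o(t_n)$.

By the renewal equation,
$\psi_n=\sum_{j\le M}R_j\psi_{n-j}+O([p_{>M}]_wt_n)$ for large $n$, with a constant independent of $M$.
Each term of the sum is at least $-o(t_n)$. As $M$ is arbitrary,
$\psi_n\ge\sum_{j\le k}R_j\psi_{n-j}-o(t_n)$ for each fixed $k$.
Since $T_k=\sum_{j\le k}R_jT_{k-j}$, induction on $k$ gives
\[
\psi_n\ge T_k\psi_{n-k}-o(t_n)\quad\text{for each fixed $k\ge0$}.
\]
If $k$ is $\epsilon$-good, then~\eqref{eq-good} shows that, along $\mathcal N$,
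\[
-o(t_n)\le\int_Y\psi_{n-k}\,d\mu\le C_1\epsilon\,t_{n-k}+o(t_n).
\]
Thus $\limsup_{n\in\mathcal N}|t_{n-k+1}/t_{n-k}-\rho|\le C_1\epsilon$.
By Proposition~\ref{prop-lower}(a) and a diagonal argument, there are
$n_i\to\infty$ such that
\begin{align} \label{eq-geom}
\lim_{i\to\infty}t_{n_i-j}/t_{n_i}=\rho^{-j}\quad\text{for every $j\ge0$}.
\end{align}

Proposition~\ref{prop-lower}(b) now gives $\tau_j\le\rho^j$ for all $j$, so $\rho\ge1$.
Suppose that $\rho>1$. The series $\kappa=\int_YG1\,d\mu$ is $w$-tight, and
$t=(1+t)\kappa$ by~\eqref{eq-factor}. So
$t_n=\kappa_n+\sum_j\kappa_jt_{n-j}$. Divide by $t_n$ and let $n=n_i\to\infty$.
By tightness and~\eqref{eq-geom}, $\kappa(1/\rho)=1$. This is impossible, since
$(1+t)(1-\kappa)=1$ on $\D$.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-ratio}}
Clearly (a) implies (b). Assume (b). For $n\ge1$ we have
$t_n=\sum_j\int_YT_{n-j}R_j1\,d\mu$. Applying Lemma~\ref{lem-liminf} to the terms with $j\le M$,
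\[
\limsup_{n\to\infty}t_n^{-1}\sum_{j>M}\int_YT_{n-j}R_j1\,d\mu\le\bar p(M).
\]
Replacing $n$ by $n+k_1$ and using Proposition~\ref{prop-lower}(c), we obtain (c).

Assume (c). By Lemmas~\ref{lem-comparable} and~\ref{lem-max}, every $w$-tight
series $A$ satisfies $\|A_n\|=o(t_n)$ and $t_n^{-1}(A*t)_n\to A(1)$.
Applying this to $G$ and $GPG$ in~\eqref{eq-factor} gives $T_n\sim t_nP$, so (a) holds.

Finally, assume~\eqref{eq-mono} and fix $D$. By~\eqref{eq-pass} and
Proposition~\ref{prop-lower}(c), for $n>D$,
\[
t_n\ge c\sum_{a\le D}\tau_a\sum_{j>D}p_jt_{n-j-a-k_1}.
\]
For all large $j$ and all $a\le D$, we have $p_j\ge C^{-1}p_{j+a+k_1}$. So if $M$ is large enough,
\[
t_n\ge cC^{-1}\Big(\sum_{a\le D}\tau_a\Big)\sum_{j>M}p_jt_{n-j}.
\]
Since $\sum\tau_a=\infty$ and $D$ is arbitrary, (c) follows.
\end{pfof}

\section{Comparison with the scalar renewal sequence}
\label{sec-transfer}

This section contains the proof of Theorem~\ref{thm-transfer}. Since $c_{n+1}\sim c_n$,
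conditions (a) and (b) of that theorem are equivalent by Theorem~\ref{thm-ratio}. So we assume that
{\em either} $T_n\sim c_nP$ {\em or} $u_n\sim c_n$, and we must show that $\Delta_n=o(c_n)$.

In either case $\|T_n\|+u_n\ll c_n+\Delta_n$, and $\sum_{j\le n}c_j\sim U_n$ by
Theorem~\ref{thm-mean}. Iterating the definition of regular oscillation shows that, for each $\delta>0$,
we have $c_m\asymp c_n$ uniformly for $\delta n\le m\le n$. In particular,
\begin{align} \label{eq-cc}
(c*c)_n\gg c_nU_{[n/2]}\gg c_nU_n.
\end{align}
Put $q_j=jp_j$.

\begin{lemma} \label{lem-small}
\begin{itemize}
\item[(a)] $(c*q*c)_n\ll nc_n$.
\item[(b)] If $D=D(n)$ satisfies $U_D=o(U_n)$, then $\sum_{a\le D}c_a(q*c)_{n-a}=o(nc_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat the case $T_n\sim c_nP$. In the other case, replace $T_n$, $R_n$, $t_n$ by
$u_nP$, $p_nP$, $u_n$ throughout. By (H1) and $PR_jP=p_jP$, there exists $n_0$ such that
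\begin{align} \label{eq-n0}
c_ap_j\ll\int_YR_jT_{a+n_0}1\,d\mu,\qquad
c_ap_jc_b\ll\int_YT_{b+n_0}R_jT_{a+n_0}1\,d\mu,
\end{align}
for all $a,b\ge0$ and $j\ge1$. Let $N=n+2n_0$. By~\eqref{eq-diff} and positivity,
$(c*q*c)_n\ll Nt_N\ll nc_n$. This proves (a).

For (b), let $D'=D+n_0$, $\delta=(U_{D'}/U_n)^{1/2}$ and $J=\lceil\delta n\rceil$.
Then $\delta\to0$, and $U_n\le2\delta^{-1}U_J$ by subadditivity. Hence
$U_{D'}\le2\delta U_J$, so that $D'<J=o(n)$ for large $n$.

Consider the pairs $(a,j)$ with $a\le D'<a+j$, and put
$\nu_{aj}=\int_YR_jT_a1\,d\mu\ll c_ap_j$. By~\eqref{eq-pass}, $\sum\nu_{aj}=1$.
By~\eqref{eq-n0}, and~\eqref{eq-pass} with $D'+n_0$ in place of $D$, we have $\sum c_ap_j\ll1$.
By Proposition~\ref{prop-scalar}(c), the pairs with $j>J$ satisfy
\[
\sum_{a\le D',\ j>J}\nu_{aj}\ll U_{D'}\bar p(J)\ll U_{D'}/U_J\to0.
\]
For the pairs with $j\le J$ we have $N-a-j\sim n$, and so, uniformly,
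\[
\int_YT_{N-a-j}R_jT_a1\,d\mu=c_n\{\nu_{aj}+o(c_ap_j)\}.
\]
These pairs therefore contribute $(1+o(1))c_n$ to the expression~\eqref{eq-pass} for $t_N$.
As $t_N\sim c_n$, the pairs with $j>J$ contribute $o(c_n)$. By~\eqref{eq-n0},
\[
\sum_{a\le D}\sum_{j>J}c_aq_jc_{n-a-j}\le n\sum_{a\le D}\sum_{j>J}c_ap_jc_{n-a-j}=o(nc_n).
\]
The corresponding sum over $j\le J$ is
$O(U_Dc_n\sum_{j\le n}q_j)=O(nc_nU_D/U_n)$, again by Proposition~\ref{prop-scalar}(c).
\end{proof}

\begin{pfof}{Theorem~\ref{thm-transfer}}
Subtract from~\eqref{eq-diff} its scalar version. Since
\[
T_bR_jT_a-u_bp_ju_aP=(T_b-u_bP)R_jT_a+u_bPR_j(T_a-u_aP),
\]
we obtain
\begin{align} \label{eq-Delta}
n\Delta_n\ll(c*q*\Delta)_n+(\Delta*q*\Delta)_n.
\end{align}
Let $K_n=1+\max_{m\le n}\Delta_m/c_m$. We show that both terms are $o(K_nnc_n)$.

Define $\theta_n$ by
\[
\sum_{m\le n}mc_m\Delta_{n-m}=\theta_nK_nnc_nU_n.
\]
For $\delta\in(0,\frac12)$, the terms with $m\le\delta n$ contribute $O(\delta)$ to
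$\theta_n$, uniformly in $\delta$. For fixed $\delta$, the other terms contribute $o(1)$
by Theorem~\ref{thm-mean}. Hence $\theta_n\to0$. Let $D=D(n)$ be least with
$U_D\ge\max\{\theta_n^{1/2}U_n,U_n^{1/2}\}$. Since $u_j\le1$,
\[
D\to\infty,\qquad U_D/U_n\to0,\qquad\theta_nU_n/U_D\to0.
\]

For $a>D$, we have $c_a\ll U_D^{-1}(c*c)_a$ by~\eqref{eq-cc}. So by Lemma~\ref{lem-small},
\begin{align*}
(c*q*\Delta)_n&\ll K_n\sum_{a\le D}c_a(q*c)_{n-a}+U_D^{-1}(c*q*c*\Delta)_n\\
&\ll K_nnc_n\{o(1)+\theta_nU_n/U_D\}=o(K_nnc_n).
\end{align*}

By Theorem~\ref{thm-mean} and~\eqref{eq-cc}, there is a sequence $\eta_i\to0$ such that,
for $i\le n$,
\[
(\Delta*\Delta)_i\le2K_n\sum_{a\le i/2}\Delta_ac_{i-a}\le K_n\eta_i(c*c)_i.
\]
Thus $(\Delta*q*\Delta)_n\le K_n\sum_iq_{n-i}\eta_i(c*c)_i$. This is $o(K_nnc_n)$, by
Lemma~\ref{lem-small}(b) for the terms with $i\le D$ and Lemma~\ref{lem-small}(a) for those with $i>D$.

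By~\eqref{eq-Delta}, $\Delta_n/c_n=o(K_n)$. If $K_n$ were unbounded, then
$K_n=1+\Delta_n/c_n$ infinitely often, which is a contradiction.
So $K_n$ is bounded and $\Delta_n=o(c_n)$.
\end{pfof}

\section{Mixing for $\beta\in(0,1)$}
\label{sec-RV}

This section contains the proof of Theorem~\ref{thm-RV}, whose hypotheses we now assume.
We estimate high powers of $T(z)$ directly and then descend to $T(z)$ by
differentiation. A backward induction of a similar kind is used in~\cite{CD19}.
For Karamata's theorem and Potter's bounds, see~\cite{BGT}.

\begin{lemma} \label{lem-Tu}
Let $z=e^{-y}$ with $0<\Re y\le1$ and $|\operatorname{Im}y|\le\pi$. Then
$|1-p(z)|\asymp\bar p(1/|y|)$ and $T(z)=u(z)P+O(1)$.
\end{lemma}

\begin{proof}
By compactness, Proposition~\ref{prop-scalar}(a) and (H2)(ii), we may suppose that $x=1/|y|$ is large.
By Karamata's theorem,
$\sum p_j|1-z^j|\ll\sum p_j\min\{1,j/x\}\ll\bar p(x)$.
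If $x<j\le2x$, then $1-\Re z^j$ is bounded away from $0$. So
$\Re(1-p(z))\gg\bar p(x)-\bar p(2x)\gg\bar p(x)$. This proves the first
statement, and also that $\|E(z)\|\ll|1-p(z)|$.

It follows that $G(z)=G(1)+O(|1-p(z)|)$ and $g(z)=O(|1-p(z)|^2)$.
By Lemma~\ref{lem-g}, $1+t=u+O(1)$. Now use~\eqref{eq-factor}.
\end{proof}

Let $u^{(k)}_n$ be the $n$th coefficient of $u^k$. Let $\Delta_n^{(k)}$ be the supremum, over
operators $A_1,\dots,A_{k-1}$ of norm at most $1$, of the norm of the $n$th coefficient of
\[
TA_1T\cdots A_{k-1}T-u^kPA_1P\cdots A_{k-1}P.
\]
Thus $\Delta^{(1)}_n=\Delta_n$. We have $zT'=\sum_jjz^j\,TR_jT$ and
$z(uP)'=\sum_jjz^j(uP)R_j(uP)$. By the product rule and (H1), with $q_j=jp_j$ as before,
\begin{align} \label{eq-descent}
nu_n^{(k)}=k\,(q*u^{(k+1)})_n,\qquad
n\Delta_n^{(k)}\le C_0k\,(q*\Delta^{(k+1)})_n.
\end{align}
If $u_n=0$, then $n$ is not a sum of integers $j$ with $p_j>0$. In that case
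$u_n^{(k)}=\Delta_n^{(k)}=0$ for all $k$.

\begin{lemma} \label{lem-top}
If $(k-1)\beta>1$, then $u_n^{(k)}$ is regularly varying and $\Delta_n^{(k)}=o(u_n^{(k)})$.
\end{lemma}

\begin{proof}
We use Cauchy's formula on the circle $z=e^{-\omega/n}$, where $\omega=1+is$ and $|s|\le\pi n$.
Choose $\beta'<\beta$ with $(k-1)\beta'>1$. By Lemma~\ref{lem-Tu} and Potter's bounds,
$\bar p(n)|u(z)|\ll|\omega|^{-\beta'}$. For fixed $\omega$, dominated convergence gives
\[
\frac{1-p(z)}{\bar p(n)}=\omega\int_0^\infty e^{-\omega x}\frac{\bar p(nx)}{\bar p(n)}\,dx
\to\Gamma(1-\beta)\,\omega^\beta.
\]
Hence
\[
n\bar p(n)^ku_n^{(k)}\to\frac1{2\pi}\int_{-\infty}^\infty
\frac{e^\omega\,ds}{\Gamma(1-\beta)^k\omega^{k\beta}}=\frac1{\Gamma(1-\beta)^k\Gamma(k\beta)}.
\]
By Lemma~\ref{lem-Tu} and $|u|\ge\frac12$, the function defining $\Delta_n^{(k)}$ is
$O(|u(z)|^{k-1})$. So $\Delta_n^{(k)}\ll n^{-1}\bar p(n)^{1-k}=o(u_n^{(k)})$.
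\end{proof}

\begin{pfof}{Theorem~\ref{thm-RV}}
For a fixed large $k$, Lemma~\ref{lem-top} gives $\Delta_n^{(k)}\ll u_n^{(k)}$ for all $n\ge0$.
By~\eqref{eq-descent}, this bound passes from $k+1$ to $k$. At $k=1$ it gives $\|T_n\|\ll u_n$.

If $T_n$ is mixing, then the term $j=n$ in Theorem~\ref{thm-ratio}(c) shows that $p_n=o(t_n)$.
Hence $p_n=o(u_n)$.

Conversely, suppose that $p_n=o(u_n)$. We prove by downward induction on $k$ that
\begin{align} \label{eq-ind}
\Delta_n^{(k)}=o(u_n^{(k)})\qquad\text{and}\qquad u_{n+1}^{(k)}\sim u_n^{(k)}.
\end{align}
Lemma~\ref{lem-top} covers large $k$, and the case $k=1$ is the desired conclusion.
If $u_i>0$, then $u_{n-i}\le u_n/u_i\le u_n^{(k)}/u_i$. It follows that
$q_{n-i}u_i^{(k+1)}=o(nu_n^{(k)})$ for every fixed $i$. By~\eqref{eq-descent},
\begin{align} \label{eq-eta}
\sum_iq_{n-i}\eta_iu_i^{(k+1)}=o(nu_n^{(k)})\quad\text{whenever $\eta_i\to0$}.
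\end{align}
Assume~\eqref{eq-ind} for $k+1$. Then there are $\eta_i\to0$ such that, for all $i\ge0$,
\[
\Delta_i^{(k+1)}\le\eta_iu_i^{(k+1)},\qquad
|u_i^{(k+1)}-u_{i-1}^{(k+1)}|\le\eta_i(u_i^{(k+1)}+u_{i-1}^{(k+1)}).
\]
By~\eqref{eq-descent} and~\eqref{eq-eta}, $\Delta_n^{(k)}=o(u_n^{(k)})$ and
\[
(n+1)u_{n+1}^{(k)}-nu_n^{(k)}=k\sum_iq_{n+1-i}(u_i^{(k+1)}-u_{i-1}^{(k+1)})
=o(nu_{n+1}^{(k)}+nu_n^{(k)}).
\]
This gives~\eqref{eq-ind} for $k$.
\end{pfof}

\section{Examples}
\label{sec-examples}

Hypotheses (H1) and (H2) are verified in~\cite[Section~11]{MT12} for topologically mixing Markov maps
with a Gibbs-Markov first return map, and for topologically mixing AFN maps.
The verification makes no use of regular variation, so our theorems apply to both classes.

\subsection{AFN maps}
\label{sec-AFN}

An AFN map of $X=[0,1]$ is $C^2$ and strictly monotone on each interval of a
partition $\xi$, and has three further properties.
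\begin{itemize}
\item[(A)] The function $f''/(f')^2$ is bounded.
\item[(F)] There are only finitely many images $fZ$, $Z\in\xi$.
\item[(N)] Each interval $Z$ in a finite family $\zeta\subset\xi$ has a fixed endpoint
$x_Z$ with $f'(x_Z)=1$, and $f'$ increases on $Z$ with the distance from $x_Z$.
Outside any neighbourhoods of the points $x_Z$ in these intervals, $\inf|f'|>1$.
\end{itemize}
We use the following facts about topologically mixing AFN maps, from~\cite{Zweimuller98,Zweimuller00}
and~\cite[Subsection~11.3]{MT12}. The map is conservative. There are inducing sets
$Y=X\setminus\bigcup_{Z\in\zeta}V_Z$, where the $V_Z$ are arbitrarily short intervals with endpoint
$x_Z$ and $V_Z\subset fV_Z\subset Z$. On such a set, $h$ has bounded variation and is bounded
away from $0$, and $\cB=BV(Y)$ satisfies (H1) and (H2).

Fix such a $Y$ and scale $\mu$ so that $\mu(Y)=1$. For $k\ge1$, let $X_k$ be the set of points
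of $X\setminus Y$ that first enter $Y$ at time $k$. It is the union of intervals $I_{Z,k}\subset V_Z$,
$Z\in\zeta$, where $fI_{Z,k}=I_{Z,k-1}$ and $I_{Z,0}=fV_Z\setminus V_Z$.
We write $|\cdot|$ for Lebesgue measure.

\begin{prop} \label{prop-AFN}
The sequence $|X_k|$ is decreasing. For large $k$, we have $p_{k+1}\asymp|X_k|$ and
$L^k(1_{X_k}/h)\ll p_{k+1}1_Y$.
\end{prop}

\begin{proof}
The first statement holds because $f'\ge1$ on $V_Z$. By (A),
\begin{align} \label{eq-dist}
\big|\log|f'(y)|-\log|f'(y')|\big|\ll|fy-fy'|\quad\text{for $y,y'\in Z\in\xi$}.
\end{align}
Together with (F), this gives $|f'|^{-1}\asymp|Z|$ on $Z$, uniformly in $Z\in\xi$. Therefore
\[
p_{k+1}=\mu(Y\cap f^{-1}X_k)\asymp\int_{X_k}\psi\,dx,\qquad
\psi=\sum_{Z\in\xi}|Z|\,1_{f(Z\cap Y)}.
\]
Only finitely many intervals occur among the sets $f(Z\cap Y)$, so $\psi$ is a step function.
Hence for each $Z\in\zeta$, it is constant on $\bigcup_{k\ge k_0}I_{Z,k}$ for some $k_0$.
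If this constant were zero, then almost no point of $I_{Z,k_0}$ would return
there, contrary to conservativity. So $p_{k+1}\asymp|X_k|$ for large $k$.

Summing~\eqref{eq-dist} over the disjoint intervals $I_{Z,j}$ shows that $f^k$ has
uniformly bounded distortion on $I_{Z,k}$. Thus $1/(f^k)'\ll|I_{Z,k}|$ there.
Since $h$ is bounded below on $Y$, the last estimate follows.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-AFN}}
By Proposition~\ref{prop-AFN}, condition~\eqref{eq-mono} holds. By Theorem~\ref{thm-ratio},
$T_n\sim t_nP$ and $t_{n+1}\sim t_n$. The same argument applies to any larger inducing set $Y'$.
So there are $c_n'>0$ such that $L^nv/c_n'\to\int v\,d\mu$ uniformly on $Y'$, for
all $v\in BV(Y')$. Taking $v=1_Y$ shows that $c_n'\sim t_n$. By positivity, and approximation
from above and below by step functions, this convergence extends to all Riemann integrable $v$
supported in $Y'$.

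Now suppose that $vh$ is Riemann integrable on $X$. Given $M$ large, choose $Y'$ with
$X\setminus Y'\subset\bigcup_{k>M}X_k$. The function $1_{Y'}v$ is Riemann integrable, so it is
covered by the previous paragraph. The remainder $v'=v-1_{Y'}v$ satisfies
$|v'|\ll\sum_{k>M}1_{X_k}/h$. Hence $\int|v'|\,d\mu\ll\sum_{k>M}|X_k|$, which tends to $0$ as $M\to\infty$.

We have $T_j1\ll t_j$ for all $j\ge0$, since $T_j=0$ when $t_j=0$.
So on $Y$, Proposition~\ref{prop-AFN} gives
\[
|L^nv'|\ll\sum_{M<k\le n}T_{n-k}L^k(1_{X_k}/h)\ll\sum_{k>M}p_{k+1}t_{n-k},
\]
with constants independent of $M$. By Theorem~\ref{thm-ratio}(c),
$\limsup_nt_n^{-1}\sup_Y|L^nv'|\to0$ as $M\to\infty$. Thus
$t_n^{-1}L^nv\to\int_Xv\,d\mu$ uniformly on $Y$. Any compact subset of $X'$ lies in some inducing set,
and we have seen that enlarging the inducing set does not change the normalisation asymptotically.
\end{pfof}

\begin{ex}[A flat fixed point] \label{ex-flat}
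Let $fx=x+2e^2x^2e^{-1/x}$ on $(0,\frac12)$ and $fx=2x-1$ on $Y=(\frac12,1)$.
The first return map to $Y$ is Gibbs-Markov, and $h$ is continuous on $\bar Y$.
Let $x_n\downarrow0$ be the successive preimages of $\frac12$ under the left branch. Then
$e^{1/x_{n+1}}-e^{1/x_n}\to2e^2$. So $x_n\sim1/\log n$ and
$x_n-x_{n+1}\sim1/(n\log^2n)$. Hence $p_n\sim\frac12h(\frac12)/(n\log^2n)$ and
$\bar p(n)\sim\frac12h(\frac12)/\log n$.
By Corollary~\ref{cor-CD}(c) and Theorem~\ref{thm-AFN},
\[
\lim_{n\to\infty}nL^nv=\frac{2}{h(\frac12)}\int_Xv\,d\mu
\]
uniformly on compact subsets of $(0,1]$, whenever $vh$ is Riemann integrable.
\end{ex}

\subsection{Irregular normalisations}

\begin{ex}[Mixing without~\eqref{eq-SRT}]
Let $\beta\in(0,\frac12)$, and let $b_n$ be the distance from $n$ to the nearest power of $2$.
Consider any system satisfying (H1) and (H2) with $p_n$ proportional to
\[
n^{-1-\beta}+n^{-1/2}e^{-b_n/\log(n+1)}.
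\]
The second term has tail sums $O(n^{-1/2}\log n)$, so $\bar p(n)\sim cn^{-\beta}$.
Also $p_{n+1}\sim p_n$. By Theorems~\ref{thm-ratio} and~\ref{thm-RV}, $T_n$ is mixing and
$T_n\sim u_nP$. However, $u_n\ge p_n\gg n^{-1/2}$ when $n$ is a power of $2$,
so~\eqref{eq-SRT} fails.
\end{ex}

One might hope that mixing always entails $T_n\sim u_nP$. Our last example disproves this.

\begin{ex}[Failure of the scalar comparison] \label{ex-counter}
We construct a system satisfying (H1) and (H2), with $\bar p$ slowly varying,
such that $T_n$ is mixing and $u_{n+1}\sim u_n$, but $\limsup t_n/u_n=\infty$.

Let $\epsilon_1=\frac12$, and let $0<\epsilon_{k+1}\le\epsilon_k/(k+1)$ be chosen below. Put
\[
p(z)=\frac{z+\gamma(z)}2,\qquad
\gamma(z)=\sum_{k\ge1}\frac1{k(k+1)}\,\frac{\epsilon_kz^2}{1-(1-\epsilon_k)z}.
\]
Then $p_n$ is decreasing. For $1/\epsilon_k\le n<1/\epsilon_{k+1}$ we have $\bar p(n)\sim1/(2k)$,
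so $\bar p$ is slowly varying.

Divide $\Z^+$ into the two classes $\{1\}$ and $\{2,3,\dots\}$. Consider the
Markov chain that moves from $i$ to $j$ with probability $\frac32p_j$ if $i$ and $j$ are in the same class,
and with probability $\frac12p_j$ otherwise. It is reversible with stationary distribution $p$.
Let $(Y,\mu)$ be its stationary path space, and let $f$ be the tower over the shift with
return time $\varphi(y)=y_0$. Let $\cB\cong\C^2$ consist of the functions that depend only on the class
of $y_0$. Then (H1) holds, and
\[
R(z)=\frac14\begin{pmatrix}3z&\gamma(z)\\ z&3\gamma(z)\end{pmatrix},\qquad
2\det(I-R)=1-p+(1-z)(1-\gamma).
\]
The eigenvalues of $R(1)$ are $1$ and $\frac12$. Suppose that $z\in\bar\D$ and $R(z)v=v\ne0$.
A coordinate of $v$ of largest modulus is a strict convex combination of $zv_1$ and $\gamma(z)v_2$,
so it equals both. Then $v_1=v_2=zv_1$, and $z=1$. This verifies (H2).
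By Theorem~\ref{thm-ratio}, $T_n$ is mixing. The same theorem, applied to
independent return times with $\cB$ the constants, gives $u_{n+1}\sim u_n$.

Suppose that $\epsilon_1,\dots,\epsilon_k$ have been chosen. Temporarily truncate
$\gamma$ after $k$ terms, and define $p$, $R$, $u=(1-p)^{-1}$ and
$t=\int_Y(I-R)^{-1}1\,d\mu$ accordingly. Now $p(1)<1$, and $p(z)\to\infty$ as
$z\uparrow1/(1-\epsilon_k)$. So $p(\rho)=1$ for some $\rho>1$, and $u_n\le\rho^{-n}$.
On the other hand, $2\det(I-R(\rho))=-(\rho-1)^2<0$. Hence for some $\rho'\in(1,\rho)$,
the positive matrix $R(\rho')$ has an eigenvalue greater than $1$, and so $\sum t_n\rho'^{\,n}=\infty$.
It follows that $t_{n_k}>ku_{n_k}$ for some $n_k\ge k$.

Both $t_{n_k}$ and $u_{n_k}$ are polynomials in finitely many coefficients of $\gamma$. The omitted terms
change each coefficient by at most $\epsilon_{k+1}$. So if $\epsilon_{k+1}$ is chosen small enough,
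the inequality $t_{n_k}>ku_{n_k}$ also holds without truncation. This completes the construction.
\end{ex}

\end{document}
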